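# A short proof of the existence and naturality of pro-Chern–Schwartz–MacPherson classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aluffi proved that logarithmic Chern classes define a natural transformation from constructible functions to proChow groups, extending MacPherson's transformation. We prove this from resolution of singularities, Bertini's theorem and basic properties of Chern classes. The main step is a dimension count in the logarithmic cotangent bundle. We do not use MacPherson's theorem, which is a special case of the result.

## 1. Introduction

### The theorem

Let $k$ be algebraically closed of characteristic zero. A *variety* is a reduced separated $k$-scheme of finite type, and points are closed points. Smooth varieties are taken to be irreducible. In formulas, a disconnected one counts as the sum of its components, and the empty one as $0$.

An element of the *proChow group* $\widehat A_*X$ is a family of classes $\rho_z\in A_*Z$, indexed by the morphisms $z:X\to Z$ to complete varieties, such that $\pi_*\rho_z=\rho_{\pi z}$ for every morphism $\pi:Z\to Z'$ of complete varieties. Any morphism $f:X\to Y$ gives a push-forward $(f_*\rho)_z=\rho_{zf}$. If $X$ is complete, then $\widehat A_*X=A_*X$.

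Let $\mathsf F(X)$ be the group of constructible functions on $X$. It is a covariant functor, with $f_*(\mathbf 1_W)(y)=\chi(W\cap f^{-1}(y))$. Here $\chi$ is the Euler characteristic with compact supports (topological over $\mathbb C$, $\ell$-adic in general).

A *good closure* of a smooth variety $U$ is a smooth complete variety $\bar U$ containing $U$ as the complement of a simple normal crossing divisor $D$. Put
$$c(\bar U,D)=c\big(\Omega^1_{\bar U}(\log D)^\vee\big)\cap[\bar U]\in A_*\bar U .$$

**Theorem 1** (Aluffi [A1, Théorème 3.3]).

1. *If $\pi:\bar U'\to\bar U$ is a morphism of good closures of $U$ that is the identity on $U$, then $\pi_*c(\bar U',D')=c(\bar U,D)$. Hence these classes define an element $\{U\}\in\widehat A_*U$.*
2. *Write $\alpha\in\mathsf F(X)$ as $\sum m_U\mathbf 1_U$, with $i_U:U\hookrightarrow X$ smooth and locally closed. Then $\{\alpha\}=\sum m_U\,i_{U*}\{U\}\in\widehat A_*X$ depends only on $\alpha$.*
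3. *For every morphism $f:X\to Y$, we have $f_*\{\alpha\}=\{f_*\alpha\}$.*
4. *If $X$ is complete, then $\{\mathbf 1_X\}=c_{\rm SM}(X)$.*

As in [A1], $c_{\rm SM}(X)=c_*(\mathbf 1_X)$, where $c_*:\mathsf F\to A_*$ is the natural transformation on complete varieties with $c_*(\mathbf 1_Y)=c(T_Y)\cap[Y]$ for $Y$ smooth. The statement in [A1] also allows a restricted category of varieties. That version is proved in §5.

### Previous proofs

I know of two routes to Theorem 1.

The first, taken in [A1], deduces it from the existence of $c_*$. MacPherson [M] constructed $c_*$ over $\mathbb C$ using Chern–Mather classes, the local Euler obstruction and the graph construction. Sabbah [S], Ginzburg [G] and, over $k$, Kennedy [K] use Lagrangian cycles instead. They identify these cycles with constructible functions through the Euler obstruction and compare the two push-forwards. Varieties that do not embed in a smooth variety need a further argument with Chow envelopes (see the introduction of [BSY]).

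The second is Aluffi's direct proof [A2]. It uses the weak factorization theorem [AKMW] for (1), blow-up formulas for Chern classes for (1) and (2), and the graph construction for (3).

Brasselet, Schürmann and Yokura [BSY] give a short construction on the relative Grothendieck group of varieties, using weak factorization. As they point out, it does not reprove the existence of the transformation on constructible functions.

### What is new

The theorem is Aluffi's, and the contribution here is a simpler proof. It has two parts.

* **One dimension count** (Lemma 2) gives both independence of the closure and multiplicativity under smooth proper morphisms. The latter is the key Lemma 5.3 of [A2]. The count replaces both weak factorization and the graph construction.
* **A presentation of $\mathsf F(X)$** (Proposition 5) shows that additivity has to be checked only for smooth divisors, where it is the adjunction formula. No Chern class of a blow-up is computed.

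Euler obstructions, Chern–Mather classes and characteristic cycles do not appear.

Several ideas are borrowed. Studying the logarithmic differential along the boundary follows [A2]. The isotropy argument in Lemma 2 is standard in microlocal geometry [KS, §8.3], and related results on logarithmic characteristic cycles, going back to Ginzburg, are in [Wu] and [MRWW]. In §4, Step 1 uses the Jouanolou–Thomason device [We, §4], and Step 2 is essentially a lemma of Kresch and Tschinkel [KT, Lemma 2.1]. All of these are proved below in the form needed.

### Standard results used

**(a) Nagata and Hironaka** [N], [Hi]. An irreducible variety has a resolution by a projective morphism that is an isomorphism over the smooth locus.

Moreover, let $U$ be smooth, let $H\subset U$ be a smooth divisor (possibly empty), and let $z:U\to Z$ be a morphism to a complete variety. Then $z$ extends to a good closure $\bar U$ on which $D+\bar H$ has simple normal crossings. (Compactify $U$, take the closure of the graph of $z$, and resolve along the boundary.)

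**(b) Generic smoothness and Bertini** [Ha, III.10]. A dominant morphism of smooth varieties is smooth over a dense open subset of the target. If a morphism from a smooth variety has differential of rank at most $t$ everywhere, its image has dimension at most $t$. A general member of a linear system on a smooth variety is smooth away from the base locus.

**(c) Basic intersection theory** [F]. We use the localization sequence (§1.8) and the formal properties of Segre and Chern classes (§§3.1–3.2). We also use that restriction to a fibre over a smooth base commutes with proper push-forward and Chern classes (§10.1). If $D$ has components $D_i$, the residue sequence gives
$$c\big(\Omega^1_{\bar U}(\log D)^\vee\big)=\frac{c(T_{\bar U})}{\prod_i(1+D_i)}. \tag{1.1}$$

**(d) The Euler characteristic** is additive, and $\chi(Y)=\int c(T_Y)\cap[Y]$ for $Y$ smooth and complete.

The functoriality of $\mathsf F$ is part of the setting of Theorem 1. The remark at the end shows that it too follows from the argument.

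## 2. Smooth proper morphisms

In this section $U\to V$ is a smooth proper morphism of smooth varieties of dimensions $m$ and $n$. We suppose that it extends to a morphism $f:\bar U\to\bar V$ of good closures, with boundaries $D$ and $E$.

By properness, $U$ is closed in $f^{-1}(V)$. It is also dense, so $f^{-1}(V)=U$ and $f^{-1}(E)=D$ as sets. Put
$$\mathcal A=\Omega^1_{\bar V}(\log E),\qquad \mathcal B=\Omega^1_{\bar U}(\log D).$$
Pull-back of forms is a map of vector bundles $\varphi:f^*\mathcal A\to\mathcal B$. The map on fibres $\varphi_x:\mathcal A_{f(x)}\to\mathcal B_x$ is injective for $x\in U$.

**Lemma 2.** *The constructible subset $\Sigma=\bigcup_{x\in D}\ker\varphi_x$ of the total space of $\mathcal A$ has dimension at most $n-1$.*

*Proof.* Take a point of $D$. On Zariski neighbourhoods of this point and of its image, choose local coordinates $x_1,\dots,x_m$ and $y_1,\dots,y_n$ centred at these points, with
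$$D=\{x_1\cdots x_s=0\},\qquad E=\{y_1\cdots y_r=0\},\qquad r\ge1 .$$
For $j\le r$ we have
$$f^*y_j=u_j\prod_{i\le s}x_i^{m_{ij}},$$
where the $u_j$ are units and, for each $j$, some $m_{ij}$ is positive. Thus $f$ maps $S=\{x_1=\dots=x_s=0\}$ into $T=\{y_1=\dots=y_r=0\}$. Each such $S$ is open in a stratum of $D$, so finitely many of them cover $D$. It therefore suffices to bound $\Sigma_S=\bigcup_{x\in S}\ker\varphi_x$.

Write an element of $\mathcal A|_T$ as
$$\xi=\sum_{j\le r}a_j\frac{dy_j}{y_j}+\sum_{l>r}b_l\,dy_l .$$
Its pull-back is
$$\sum_{i\le s}\Big(\sum_{j\le r}m_{ij}a_j\Big)\frac{dx_i}{x_i}+\theta,
\qquad\text{where}\quad
\theta=\sum_{j\le r}a_j\frac{du_j}{u_j}+\sum_{l>r}b_l\,d(f^*y_l).$$
The form $\theta$ is regular. For $x\in S$ and $i\le s$, the form $dx_i=x_i\cdot dx_i/x_i$ vanishes in $\mathcal B_x$. Hence $\varphi_x(\xi)=0$ if and only if both of the following hold:

* (i) $\sum_j m_{ij}a_j=0$ for all $i\le s$;
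* (ii) $\theta$ vanishes on $T_xS$.

The matrix $(m_{ij})$ is nonzero in $k$. So (i) confines $a=(a_j)$ to a fixed linear space of dimension at most $r-1$.

Now fix $a$, and view $\theta$ as a $1$-form on $S\times\mathbb A^{n-r}$, with the $b_l$ as coordinates on the second factor. Its zero locus is the set of solutions $(x,b)$ of (ii). The forms $du_j/u_j$ are closed, so $d\theta=\psi^*\omega$, where
$$\psi=f\times\mathrm{id}:S\times\mathbb A^{n-r}\to T\times\mathbb A^{n-r},
\qquad \omega=\sum_{l>r}db_l\wedge dy_l .$$
The $2$-form $\omega$ is nondegenerate on $T\times\mathbb A^{n-r}$, which has dimension $2(n-r)$.

Partition the zero locus of $\theta$ into finitely many smooth subvarieties $C$. On each one $\theta|_C=0$, so $\psi^*\omega|_C=0$. The differential of $\psi|_C$ therefore has isotropic image, hence rank at most $n-r$. By (b), $\dim\psi(C)\le n-r$.

So the map $\xi\mapsto a$ on $\Sigma_S$ has image of dimension at most $r-1$ and fibres of dimension at most $n-r$. This gives $\dim\Sigma_S\le n-1$. ∎

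**Proposition 3.** *All fibres of $U\to V$ have the same Euler characteristic $\chi_f$, and*
$$f_*\,c(\bar U,D)=\chi_f\cdot c(\bar V,E).$$

*Proof.* Put $d=m-n$, and let $\delta_i\in A_{m-i}\bar U$ be the codimension $i$ part of $c(\mathcal B)\,c(f^*\mathcal A)^{-1}\cap[\bar U]$. We compute $f_*\delta_i$.

*Case $i<d$.* Here $f_*\delta_i=0$, because $m-i>n$.

*Case $i=d$.* Here $f_*\delta_d=\mu[\bar V]$ for an integer $\mu$. On $U$, the map $\varphi$ is injective with cokernel $\Omega^1_{U/V}$, so $\delta_d|_U=c_d(\Omega^1_{U/V})\cap[U]$. Restricting to the fibre $U_y$ over any $y\in V$ gives $\mu=(-1)^d\chi(U_y)$. In particular, $\chi(U_y)$ does not depend on $y$.

*Case $i>d$.* We show that $f_*\delta_i=0$. If $n=0$, then $\delta_i=0$, so assume $n\ge1$. Form the projective bundles of lines
$$p:P=\mathbb P(\mathcal A)\to\bar V,\qquad q:P'=\mathbb P(f^*\mathcal A)\to\bar U .$$
Let $g:P'\to P$ be the natural map, and write $h=c_1(\mathcal O(1))$ on both bundles. The composite $\mathcal O(-1)\to q^*f^*\mathcal A\to q^*\mathcal B$ is a section $\sigma$ of the rank $m$ bundle $q^*\mathcal B\otimes\mathcal O(1)$. Since $\dim P'=m+n-1$, we get a class
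$$\gamma=c_m\big(q^*\mathcal B\otimes\mathcal O(1)\big)\cap[P']\in A_{n-1}P' .$$

A bundle with a nowhere vanishing section has zero top Chern class. By the localization sequence, $\gamma$ is therefore represented by a cycle on the zero locus
$$Z(\sigma)=\{(x,[\xi]):\varphi_x(\xi)=0\}.$$
This locus lies over $D$, so $g(Z(\sigma))$ is the projectivization of the cone $\Sigma$. By Lemma 2 it has dimension at most $n-2$. Hence $g_*\gamma=0$.

The Segre classes satisfy $q_*(h^{n-1+t}\cap[P'])=s_t(f^*\mathcal A)\cap[\bar U]$ and $s=c^{-1}$. So for $j\ge0$,
$$q_*(h^j\cap\gamma)=\sum_t c_t(\mathcal B)\cap q_*\big(h^{m-t+j}\cap[P']\big)
=\sum_t c_t(\mathcal B)\,s_{d+1+j-t}(f^*\mathcal A)\cap[\bar U]=\delta_{d+1+j}.$$
It follows that $f_*\delta_{d+1+j}=p_*(h^j\cap g_*\gamma)=0$.

Dualizing both bundles multiplies $\delta_i$ by $(-1)^i$. The three cases therefore give
$$f_*\big(c(\mathcal B^\vee)\,c(f^*\mathcal A^\vee)^{-1}\cap[\bar U]\big)=\chi_f\,[\bar V].$$
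Cap with $c(\mathcal A^\vee)$ and apply the projection formula. ∎

## 3. The class $\{U\}$ and its two relations

The equality in Theorem 1(1) is Proposition 3 for the identity of $U$.

Given $z:U\to Z$ with $Z$ complete, extend it to a morphism $\bar z$ on a good closure, and put
$$\{U\}_z=\bar z_*\,c(\bar U,D).$$
Any two good closures $\bar U_1,\bar U_2$ are dominated by a third, by (a) applied to $U\to\bar U_1\times\bar U_2$. So $\{U\}_z$ does not depend on the choice. These classes are compatible with push-forward in $Z$, and they define $\{U\}\in\widehat A_*U$. This proves Theorem 1(1).

**Corollary 4.** *Let $U$ be smooth.*

* **(R1)** *If $H\subset U$ is a smooth divisor, then $\{U\}=\{H\}+\{U\smallsetminus H\}$ in $\widehat A_*U$, with push-forwards along the inclusions understood.*
* **(R2)** *If $f:U\to V$ is smooth and proper, with $V$ smooth, then $f_*\{U\}=\chi_f\{V\}$.*

*Proof.* (R1) Removing one component at a time, we may assume that $H$ is irreducible. Given $z:U\to Z$, choose $\bar U$ as in (a). Then $(\bar U,D+\bar H)$ is a good closure of $U\smallsetminus H$, and $(\bar H,D|_{\bar H})$ is a good closure of $H$. By (1.1) and adjunction, in $A_*\bar U$ we have
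$$c(\bar U,D+\bar H)=\frac{1}{1+\bar H}\cap c(\bar U,D),\qquad
c(\bar H,D|_{\bar H})=\frac{\bar H}{1+\bar H}\cap c(\bar U,D).$$
Add these equalities and push forward to $Z$.

(R2) Given $z:V\to Z$, choose a good closure $\bar V$ to which $z$ extends. Then choose a good closure $\bar U$ to which $U\to\bar V$ extends. Apply Proposition 3 and push forward to $Z$. ∎

## 4. The two relations present the constructible functions

For a variety $X$, let $K(X)$ be the abelian group generated by the isomorphism classes $[U]=[U\to X]$ of morphisms from smooth varieties to $X$, subject to the relations

* **(R1)** $[U]=[H]+[U\smallsetminus H]$ for a smooth divisor $H\subset U$;
* **(R2)** $[U]=\chi_f\,[V]$ for a smooth proper morphism $f:U\to V$ over $X$.

Composition makes $K$ a covariant functor. Indicator functions satisfy the same relations: $\mathbf 1_U=\mathbf 1_H+\mathbf 1_{U\smallsetminus H}$ and $f_*\mathbf 1_U=\chi_f\mathbf 1_V$. So there is a natural transformation
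$$e:K(X)\to\mathsf F(X),\qquad [g:U\to X]\mapsto g_*\mathbf 1_U .$$

**Proposition 5.** *The map $e$ is an isomorphism.*

*Proof.* Let $K_d\subset K(X)$ be generated by the classes $[U]$ with $U$ quasi-projective of dimension at most $d$. Thus $K_{-1}=0$.

**Step 1.** *$K(X)=\bigcup_d K_d$.*

Cover a smooth variety $U$ by nonempty affine open sets $U_1,\dots,U_N$. The complement of an affine open set in $U$ is empty or of pure codimension one. So $U_i=\{s_i\ne0\}$ for a section $s_i$ of a line bundle $L_i$. The $s_i$ define a surjection $\mathcal E=\bigoplus L_i^\vee\to\mathcal O_U$. Let $\mathcal E'$ be its kernel, and put
$$J=\mathbb P(\mathcal E)\smallsetminus\mathbb P(\mathcal E')\cong\Big\{(v_1,\dots,v_N)\in\mathcal E:\ \sum s_i(v_i)=1\Big\}.$$
The functions $t_i=s_i(v_i)$ on $J$ sum to $1$. Each set $\{t_i\neq0\}$ is affine, being a principal open subset of the affine variety $J|_{U_i}$. Hence $J$ is affine [Ha, Exercise II.2.17]. By (R1) and (R2),
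$$[J]=[\mathbb P(\mathcal E)]-[\mathbb P(\mathcal E')]=N[U]-(N-1)[U]=[U].$$

**Step 2.** *If $U$ is smooth and quasi-projective of dimension $d$, and $S\subsetneq U$ is closed, then $[U]\equiv[U\smallsetminus S]$ modulo $K_{d-1}$.*

We use induction on $\dim S$, the case $S=\emptyset$ being trivial. Embed $U$ in a projective space. Choose a degree so large that the forms of that degree vanishing on $S$ generate its ideal sheaf in $U$. Let $H\supset S$ be the divisor cut on $U$ by a general such form.

By Bertini's theorem, $H$ is smooth outside $S$. At a smooth point of $S$, some form in the system has nonzero differential on $U$, because $\dim S<d$. So the general $H$ is also smooth at a point of each component of $S$. Its singular locus $S'$ therefore satisfies $S'\subset S$ and $\dim S'<\dim S$. Modulo $K_{d-1}$,
$$[U]\equiv[U\smallsetminus S']\equiv[U\smallsetminus H]\equiv[U\smallsetminus S].$$
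The first congruence holds by induction. The other two are (R1) for the smooth divisors $H\smallsetminus S'\subset U\smallsetminus S'$ and $H\smallsetminus S\subset U\smallsetminus S$.

**Step 3.** *For each irreducible closed $W\subset X$, fix a smooth affine dense open subset $V_W\subset W$. Then the classes $[V_W]$ generate $K(X)$.*

By Step 1 and induction on $d$, it suffices to treat $g:U\to X$ with $U$ quasi-projective of dimension $d$, and to work modulo $K_{d-1}$. Let $W$ be the closure of $g(U)$, so that $\dim W\le d$. By Step 2 we may assume that $g(U)\subset V_W$.

Embed $U$ in some $\mathbb P^M\times V_W$ by the graph of $g$, and resolve its closure. We obtain a smooth quasi-projective variety $U'$ containing $U$ as an open subset, and a proper morphism $f:U'\to V_W$ extending $g$. This morphism is smooth over a dense open subset $V\subset V_W$. Let $\chi_f$ be the Euler characteristic of its fibres over $V$. Step 2 and (R2) give
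$$[U]\equiv[U']\equiv[f^{-1}(V)]=\chi_f\,[V]\equiv\chi_f\,[V_W]\pmod{K_{d-1}}.$$

**Step 4.** *Conclusion.*

The functions $e[V_W]=\mathbf 1_{V_W}$ are linearly independent. Indeed, in a nontrivial linear combination, choose $W$ maximal among those with nonzero coefficient. The value at a general point of $W$ is then that coefficient. By Step 3, $e$ is injective. It is surjective because every subvariety of $X$ is a finite disjoint union of smooth locally closed subvarieties. ∎

## 5. Proof of Theorem 1

Part (1) was proved in §3.

**Parts (2) and (3).** By Corollary 4, the rule $[g:U\to X]\mapsto g_*\{U\}$ defines a natural transformation $\kappa:K\to\widehat A_*$. By Proposition 5,
$$\kappa\circ e^{-1}:\mathsf F\to\widehat A_*$$
is a natural transformation. For a smooth locally closed $U\subset X$, it sends $\mathbf 1_U$ to $i_{U*}\{U\}$. So the sum in (2) equals $\kappa e^{-1}(\alpha)$. This depends only on $\alpha$ and commutes with every push-forward.

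**Part (4).** A smooth complete variety $Y$ is its own good closure, so $\{\mathbf 1_Y\}=c(T_Y)\cap[Y]$. On complete varieties, $\alpha\mapsto\{\alpha\}$ therefore has the two properties that define $c_*$.

These properties determine the transformation uniquely. If $W\subset X$ is closed and irreducible and $g:Y\to W$ is a resolution, then $\mathbf 1_W-g_*\mathbf 1_Y$ is supported in smaller dimension. So for $X$ complete, $\mathsf F(X)$ is generated by the functions $g_*\mathbf 1_Y$ with $Y$ smooth and complete. On such a function the value must be $g_*(c(T_Y)\cap[Y])$. Thus $c_*$ exists, is unique, and equals $\alpha\mapsto\{\alpha\}$.

**Restricted categories.** In [A1] the theorem is stated for any category $\mathscr S$ of varieties in which closures, and good closures of smooth objects, are cofinal, and for which the $\mathscr S$-constructible functions form a subfunctor $\mathsf F^{\mathscr S}\subset\mathsf F$ containing each $\mathbf 1_X$. The group $\widehat A^{\mathscr S}_*X$ is defined using only the morphisms $z$ of $\mathscr S$.

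Forgetting the other components gives a map $\widehat A_*X\to\widehat A^{\mathscr S}_*X$ that commutes with push-forward. It sends $\{U\}$ to the class of $U$ defined in $\mathscr S$, since both have component $c(\bar U,D)$ on every good closure in $\mathscr S$. Applying this map gives (2)–(4) for $\mathscr S$. Part (1) does not depend on $\mathscr S$. ∎

**Remark (functoriality of $\mathsf F$).** We used this classical fact to construct $e$ as a natural transformation. Sections 2 and 3, and Steps 1–3 of §4, do not use it, and together with (d) they imply it.

First, $\chi(U)=\deg\{U\}$ for $U$ smooth. Both sides satisfy (R1), and they agree when $U$ is complete. The general case follows by induction on dimension, removing the boundary components of a good closure one at a time.

Relation (R2) then gives $\chi(U)=\chi_f\,\chi(V)$ for $f:U\to V$ smooth and proper. By stratification, the same formula holds for the restriction of $f$ over any subvariety of $V$, in particular over each fibre of a morphism $V\to X$. So $e$ is well defined as a map from $K(X)$ to integer-valued functions on $X$.

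By Step 3 its values are constructible, and by Step 4 it is an isomorphism onto $\mathsf F(X)$. For any $f:X\to Y$, the identity $e\circ f_*=f_*\circ e$ holds by definition on the generators $[V_W]$, hence everywhere. Since $K$ is a functor, so is $\mathsf F$.
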